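\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sd}{\mathsf d}
\newcommand{\sB}{\mathsf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}

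\title[Critical exponents for unique continuation in cones]{The critical exponents for unique continuation in cones with nonzero Neumann data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast a solution of an elliptic equation in a Lipschitz cone of $\R^n$ can vanish at the vertex. The forcing term and the Neumann datum are only measurable, and they are smaller than the scale invariant ones by a power of $|\log|x||$.

For $n\ge3$ we show that the critical powers for the potential, the drift and the Neumann datum are $\frac{n-3}{2n-3}$, $\frac{n-2}{2n-3}$ and $\frac{n-3}{2n-5}$. Above them the Almgren frequency has a finite limit, blow-ups are homogeneous, and unique continuation holds from the interior and from the boundary. Below any positive one of them there are real solutions that vanish to infinite order.

The proof uses a monotonicity formula that follows the spectral gaps of the cross-section.
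\end{abstract}

\maketitle

\section{Introduction}

This paper concerns elliptic equations in a cone, with a right-hand side and a Neumann datum that may be singular at the vertex. We ask how singular they can be if solutions vanishing to infinite order at the vertex are to vanish identically.

Dipierro, Felli and Valdinoci \cite{DFV} proved such a principle when the singularities are weaker than the scale invariant ones by a power of $|x|$. We show that \emph{the correct scale is that of the powers of $|\log|x||$, and we find the critical powers}. We also dispense with all derivatives of the Neumann datum and with the smoothness of the cone.
\medskip

Let $n\ge2$ and let $\Sigma\subset\mathbb S^{n-1}$ be a connected open set with nonempty Lipschitz boundary. Put $\Omega=\{r\theta:r>0,\ \theta\in\Sigma\}$, $\Omega_r=\Omega\cap B_r$ and $\Gamma_r=\partial\Omega\cap B_r$. The weight $A$ is a measurable symmetric matrix such that
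\begin{equation}\label{A1}
c_0\le A(x)\le c_0^{-1},\qquad A(x)x=a(x)x
\end{equation}
for some $c_0>0$ and some scalar function $a$. Scalar weights are a special case. We assume that $r\mapsto A(r\theta)$ is locally Lipschitz for a.e.\ $\theta$, with
\begin{equation}\label{A2}
|r\partial_rA(r\theta)|\le\e(r),\qquad \e\in L^\infty(0,1),\qquad\int_0^1\e(r)\,\frac{dr}r<\infty .
\end{equation}
Thus $A(r\theta)$ converges uniformly as $r\to0$ to a matrix $A_0(\theta)$, with radial eigenvalue $a_0(\theta)$. No regularity in $\theta$ is required.

We consider real functions $u\in H^1(\Omega_1)$ that solve
\begin{equation}\label{EQ}
\dv(A\nabla u)=g\ \text{ in }\Omega_1,\qquad A\nabla u\cdot\nu=f\ \text{ on }\Gamma_1
\end{equation}
weakly, with Lipschitz test functions compactly supported in $B_1\setminus\{0\}$. The functions $f$ and $g$ are measurable and may depend on $u$ in any way, provided that
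\begin{equation}\label{GR}
|g|\le\frac{\omega_0(|x|)}{|x|^2}|u|+\frac{\omega_1(|x|)}{|x|}|\nabla u|,\qquad
|f|\le\frac{\omega_2(|x|)}{|x|}|u|
\end{equation}
with bounded $\omega_0,\omega_1,\omega_2$. Set
\[
\beta_0=\frac{(n-3)_+}{2n-3},\qquad\beta_1=\frac{n-2}{2n-3},\qquad\beta_2=\frac{(n-3)_+}{2n-5}.
\]
Our assumption is that, as $r\to0$,
\begin{equation}\label{LOG}
\omega_0=o(|\log r|^{-\beta_0}),\qquad\omega_1=o(|\log r|^{-\beta_1}),\qquad
\omega_2=O(|\log r|^{-b})\ \text{ for some }b>\beta_2 .
\end{equation}

The frequency method for unique continuation is due to Garofalo and Lin \cite{GL}; for zero Neumann data see \cite{AE,TZ}. The closest earlier work is \cite{DFV}. There $\partial\Sigma$ is $C^2$, the solution is bounded, and $A$ is a scalar that also satisfies $|\nabla A|\le C/|x|$. Moreover $\omega_1=0$, $\omega_0+\omega_2\le Cr^\delta$, and $f=f(x,u)$ is a $C^1$ function with $|\nabla_xf|\le C|x|^{\delta-2}|u|$. Li \cite{Li} treated nondifferentiable Robin coefficients in $C^{1,1}$ domains by a reflection and the theorem of Koch and Tataru \cite{KT}; this argument is not available at a vertex. Conical points and edges for weighted equations arising from fractional operators are studied in \cite{DFV1,DFV2}.

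In logarithmic coordinates our question becomes one about superexponential decay on a cylinder. For bounded potentials, Elton \cite{El} excluded such decay when the cross-section has large spectral gaps, and Filonov and Krymskii \cite{FK} constructed real examples when it does not. Variable coefficients on cylinders are considered in \cite{KLP,DJ}. I am not aware of an earlier appearance of the exponents $\beta_i$.

The central result is unique continuation from interior points.

\begin{theorem}\label{T1}
Assume \eqref{A1}--\eqref{LOG}. If $\int_{\Omega_r}u^2=O(r^k)$ as $r\to0$ for every $k$, then $u\equiv0$ in $\Omega_1$.
\end{theorem}

The conclusion holds in all of $\Omega_1$, although $A$ need not be continuous. For a scalar weight, \eqref{A2} may be replaced by $|x||\nabla A|=o(|\log|x||^{-\beta_1})$: divide the equation by $A$.

To describe nontrivial solutions we use the frequency $\mathcal N(r)=D(r)/H(r)$ of \cite{DFV}, where
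\[
D(r)=r^{2-n}\Big(\int_{\Omega_r}(A\nabla u\cdot\nabla u+gu)-\int_{\Gamma_r}fu\Big),\qquad
H(r)=\int_\Sigma a(r\theta)u^2(r\theta)\,d\theta .
\]
Let $\widehat A$ be the restriction of $A(r\theta)$ to $\theta^\perp$. Let $0=\lambda_1<\lambda_2\le\cdots$ be the Neumann eigenvalues of $-\dv_\theta(\widehat A_0\nabla_\theta\psi)=\lambda a_0\psi$ in $\Sigma$, and put
\[
c_n=\tfrac{n-2}2,\qquad\gamma_k=-c_n+\sqrt{c_n^2+\lambda_k}.
\]

\begin{theorem}\label{T2}
Assume \eqref{A1}--\eqref{LOG} and $u\not\equiv0$. If $n=2$, assume also that
\begin{equation}\label{N2}
\omega_0+\omega_1^2+\omega_2=o(|\log r|^{-2}).
\end{equation}
Then $H(r)>0$ for small $r$, and there is $k$ such that $\lim_{r\to0}\mathcal N(r)=\gamma_k$. Every sequence $r\to0$ has a subsequence along which
\[
\frac{u(rx)}{\sqrt{H(r)}}\to|x|^{\gamma_k}\psi\Big(\frac x{|x|}\Big)\quad\text{in }H^1(\Omega_1),
\]
where $\psi$ is an eigenfunction for $\lambda_k$ with $\int_\Sigma a_0\psi^2=1$.
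\end{theorem}

Condition \eqref{N2} is used only when the limit is $0$. The blow-up analysis also gives unique continuation from boundary points.

\begin{theorem}\label{T3}
Assume \eqref{A1}--\eqref{LOG}, and that $A_0$ is Lipschitz on $\overline\Sigma$. If $\int_{\Gamma_r}u^2=O(r^k)$ as $r\to0$ for every $k$, then $u\equiv0$ in $\Omega_1$.
\end{theorem}

These results contain Theorem 1.1(i),(iii) and Theorems 1.2--1.4 of \cite{DFV}. We do not estimate $\mathcal N'$, as is done in \cite[Theorem 1.1(ii)]{DFV}; Proposition \ref{MON} below takes the place of that estimate.

No positive exponent in \eqref{LOG} can be lowered.

\begin{theorem}\label{T4}
Let $i\in\{0,1,2\}$ and $0<b'<\beta_i$. There are a cone $\Omega$, a weight satisfying \eqref{A1}--\eqref{A2} with $\e=O(|\log r|^{-1-c})$ for some $c>0$, and a real solution $u\not\equiv0$ of \eqref{EQ}--\eqref{GR}, such that
\[
\omega_i=O(|\log r|^{-b'})\qquad\text{and}\qquad u=O(|x|^k)\ \text{ for every }k.
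\]
Moreover:
\begin{enumerate}[\rm(i)]
\item If $i=0$ (so $n\ge4$) or $i=1$ (so $n\ge3$), the other two moduli vanish. The weight is a scalar, smooth away from the vertex, with $|\nabla A|\le C/|x|$ and $A\to1$ at the vertex.
\item If $i=2$ (so $n\ge4$), then $\partial\Sigma$ is smooth, $\omega_1=0$, and $\omega_0$ satisfies \eqref{LOG}.
\end{enumerate}
\end{theorem}

The weights in (i) meet all the requirements of \cite{DFV}, while the weight in (ii) is a matrix. Optimality refers to the whole class of cones and weights, not to each of them. We leave open the borderline cases $\omega_i\asymp|\log r|^{-\beta_i}$, and $\omega_2=o(|\log r|^{-\beta_2})$.

Here is a heuristic reason for the exponents. Put $t=-\log|x|$. A drift of size $\omega(t)$ raises the frequency at a rate of at most $\omega^2$, and cannot carry it across a spectral gap wider than $\omega$. By Weyl's bound there are gaps of width $N^{2-n}$ near the frequency $N$. For $\omega=t^{-b}$ we get $N\lesssim t^{1-2b}$, so the frequency is trapped if $b>(1-2b)(n-2)$, that is, if $b>\beta_1$. A potential acts like a drift of size $\omega/N$. A boundary term acts, in effect, on only $N^{n-2}$ of the $N^{n-1}$ available modes.

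Several ideas come from elsewhere. Convexity arguments for abstract evolution equations go back to Agmon and Nirenberg \cite{AN}, and Carleman weights adapted to spectral gaps to \cite{JK,KT}. The passage from finite order to homogeneous blow-ups is in the spirit of Simon's three annuli lemma \cite{Si} and of \cite{KL,Li}. The examples switch modes as in Meshkov \cite{Me} and \cite{FK}, and deform the weight to make two modes cross as in \cite{KLP}. The averaging in Lemma \ref{GAP} is familiar from pair correlation problems \cite{Sa}.
\medskip

Section \ref{S2} rewrites the equation as a first order system and proves a trace inequality. Theorems \ref{T1}--\ref{T4} are proved in Sections \ref{S3}--\ref{S6}, in this order.

\section{Toolbox}\label{S2}

\subsection{Cylindrical coordinates}
Write $x=e^{-t}\theta$. From now on we regard $u$, $A$, $\e$ and $\omega_i$ as functions of $t>0$ and $\theta$. Then
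\[
\cP u:=|x|^2\dv(A\nabla u)=\partial_t(a\partial_tu)-2c_na\partial_tu+\dv_\theta(\widehat A\nabla_\theta u),
\qquad\cB u:=|x|A\nabla u\cdot\nu=\widehat A\nabla_\theta u\cdot\nu,
\]
and \eqref{EQ}--\eqref{GR} read
\begin{equation}\label{CYL}
|\cP u|\le\omega_0|u|+\omega_1|\nabla_{t,\theta}u|,\qquad|\cB u|\le\omega_2|u|.
\end{equation}
We denote the norms of $L^2(\Sigma)$ and $L^2(\partial\Sigma)$ by $\|\cdot\|$ and $\|\cdot\|_\partial$. Since $\Sigma$ is Lipschitz,
\begin{equation}\label{TR}
\|\varphi\|_\partial^2\le C\|\varphi\|\,\|\varphi\|_{H^1(\Sigma)}.
\end{equation}
In particular, solutions of \eqref{CYL} satisfy Caccioppoli's inequality on unit intervals of $t$, with a uniform constant.

\subsection{A first order system}
Let $c_*=c_n$ and $\tilde\omega_0=\omega_0+\e$ if $n\ge3$. Let $c_*=1$ and $\tilde\omega_0=\omega_0+1$ if $n=2$. Define $\sd\varphi=(\nabla_\theta\varphi,c_*\varphi)$, a closed operator from $L^2(\Sigma)$ to $L^2(\Sigma;T\Sigma\oplus\R)$ with domain $H^1(\Sigma)$. Put
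\[
\sB=\widehat A\oplus a,\qquad v=e^{-c_nt}u,\qquad\by=(-v',\sB\sd v),
\]
where primes denote $t$-derivatives. Substituting in \eqref{CYL} gives $(av')'=\sd^*\sB\sd v+F$, where
\begin{equation}\label{F}
|\langle F,\varphi\rangle|\le C\big(\tilde\omega_0\|v\|+\omega_1\|\by\|\big)\|\varphi\|+\omega_2\|v\|_\partial\|\varphi\|_\partial .
\end{equation}
On $\cH=L^2(\Sigma)\times L^2(\Sigma;T\Sigma\oplus\R)$, with scalar product $\langle\cdot,\cdot\rangle$, consider
\[
\bD=\begin{pmatrix}0&\sd^*\\ \sd&0\end{pmatrix},\qquad
\bM(t)=\begin{pmatrix}a&0\\0&\sB^{-1}\end{pmatrix},\qquad\bL(t)=\bM^{-1}\bD .
\]
The operator $\bD$ is self-adjoint and independent of $t$, and $\|\bM'\|\le C\e$. The equation becomes
\begin{equation}\label{SYS}
(\bM\by)'=-\bD\by-(F,0)\qquad\text{in }L^2_{\rm loc}\big((0,\infty);(\Dom\bD)^*\big).
\end{equation}
The operator $\bL$ is self-adjoint for $(\cdot,\cdot)_t=\langle\bM\cdot,\cdot\rangle$. Norms in $\cH$ refer to this scalar product; they are uniformly equivalent. The nonzero spectrum of $\bL$ consists of the numbers $\pm\Lambda_j(t)$, where $\Lambda_j^2$ are the eigenvalues of $a^{-1}\sd^*\sB\sd$ and $\Lambda_1=c_*$. The min-max principle and Weyl's bound give
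\begin{equation}\label{WEYL}
|\Lambda_j'|\le C\e\Lambda_j,\qquad C^{-1}j^{1/(n-1)}\le\Lambda_j\le Cj^{1/(n-1)}.
\end{equation}
If $\psi$ solves $\sd^*\sB\sd\psi=av'$, then
\begin{equation}\label{LV}
\by=\bL\bv,\qquad\text{where }\bv=(v,-\sB\sd\psi).
\end{equation}
For $\bz=(\varphi,Z)\in\Dom\bD$ we write $\|\bz\|_\partial=\|\varphi\|_\partial$. Note that $\|\varphi\|_{H^1}\le C\|\bL\bz\|$.

\subsection{A trace inequality}
The next lemma makes precise that the boundary sees about $N^{n-2}$ modes at frequency $N$.

\begin{lemma}\label{SAMP}
For every large $N$ there are finitely many vectors $e_i\in\cH$, independent of $t$, with $\sum_i\|e_i\|^2\le CN^{n-2}$, such that for $\tau\in[N,2N]$ and $\bz\in\Dom\bD$
\[
\|\bz\|_\partial^2\le CN\min\Big\{\|\bz\|^2,\sum_i\langle\bz,e_i\rangle^2\Big\}+CN^{-1}\|(\bL-\tau)\bz\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\bz=(\varphi,Z)$ and $\mathbf r=(r_1,r_2)=(\bL-\tau)\bz$. Eliminating $Z$ gives
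$\sd^*(\sB\sd\varphi-r_2)=\tau a(\tau\varphi+r_1)$.
Let $\chi=e^{-N\dist(\theta,\partial\Sigma)}$ and test with $\chi^2\varphi$. Since $|\nabla\chi|\le N\chi$,
\begin{equation}\label{CAC}
\|\nabla(\chi\varphi)\|^2\le CN^2\|\chi\varphi\|^2+C\|\mathbf r\|^2 .
\end{equation}
By \eqref{TR} it follows that $\|\varphi\|_\partial^2\le CN\|\chi\varphi\|^2+CN^{-1}\|\mathbf r\|^2$. This gives the first bound.

Cover $\Sigma$ with bounded overlap by sets $U_i=\Sigma\cap B_\varrho(\theta_i)$, $\theta_i\in\Sigma$, and put $e_i=(|U_i|^{-1/2}\chi1_{U_i},0)$. The local Poincar\'e inequalities give
\[
\|\chi\varphi\|^2\le C\sum_i\langle\bz,e_i\rangle^2+C\varrho^2\|\nabla(\chi\varphi)\|^2 .
\]
Take $\varrho=c/N$ with $c$ small, insert \eqref{CAC}, and absorb $\|\chi\varphi\|^2$. This gives the second bound. Finally $\sum_i\|e_i\|^2\le C\varrho^{1-n}\int_\Sigma\chi^2\le CN^{n-2}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

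We may assume $b<1/2$. Put $p=(n-3)_+$. Since $b>\beta_2$, we can fix $\delta\in(0,1)$ with
\begin{equation}\label{DEL}
(p+(n+1)\delta)(1/b-2)<1 .
\end{equation}
In this section $C$, $c$, a large constant $K$ and a small constant $\e_1$ depend only on $n,\Sigma,c_0,\delta$. Fix $t_0>0$ such that
\begin{equation}\label{T0}
\int_{t_0}^\infty\e\,dt\le\frac1{4K}.
\end{equation}
The parameter $N$ is a large integer, and $o(\cdot)$, $O(\cdot)$ refer to $N\to\infty$, uniformly in $t\ge t_0$. Set
\[
s=\e_1N^{2-n},\qquad\Xi_0=N^{p+2\delta},\qquad\eta_0=N^{-p-(n+1)\delta}.
\]

\subsection{The multiplier}
For $\xi\in\R$ let
\[
\rho(\xi)=\int_s^N\frac{\sigma^\delta\,d\sigma}{\xi^2+\sigma^2},\qquad
h(\xi)=\xi\rho(\xi)=\operatorname{Re}\int_s^N\frac{\sigma^\delta\,d\sigma}{\xi-i\sigma}.
\]
Then
\begin{equation}\label{RHO}
\rho\asymp(|\xi|+s)^{\delta-1}\ \text{ if }|\xi|\le N,\qquad
\rho\asymp N^{1+\delta}\xi^{-2}\ \text{ if }|\xi|\ge N,\qquad|h|\le CN^\delta .
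\end{equation}
An integration by parts in $\sigma$ gives
\begin{equation}\label{HP}
h'(\xi)=\delta\rho(\xi)+\frac{s^{1+\delta}}{\xi^2+s^2}-\frac{N^{1+\delta}}{\xi^2+N^2}\ge\delta\rho(\xi)-N^{\delta-1}.
\end{equation}
Given a function $\tau(t)$, write $X=\bL-\tau$ and $\bH=h(X)\bM^{-1}$.

\begin{lemma}\label{DER}
Let $\tau$ be Lipschitz on an interval, with values in $[N,2N]$ and $\tau'\ge KN\e$. Then $\bH$ is symmetric, Lipschitz in $t$, and uniformly bounded from $\cH$ to $\Dom\bD$. For a.e.\ $t$ and all $\bz\in\cH$,
\[
\langle\bH'\bM\bz,\bM\bz\rangle\le-\tfrac\delta2\tau'(\rho(X)\bz,\bz)_t+\tau'N^{\delta-1}\|\bz\|^2 .
\]
\end{lemma}

\begin{proof}
Let $R_\sigma=(\bD-(\tau+i\sigma)\bM)^{-1}=(X-i\sigma)^{-1}\bM^{-1}$. Then $\bH=\operatorname{Re}\int_s^NR_\sigma\,\sigma^\delta d\sigma$, which gives the first assertions. In the strong sense,
\[
R_\sigma'=R_\sigma\big(\tau'\bM+(\tau+i\sigma)\bM'\big)R_\sigma .
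\]
The term with $\tau'$ contributes $-\tau'(h'(X)\bz,\bz)_t$. The term with $\bM'$ contributes at most
\[
CN\e\int_s^N\|(X-i\sigma)^{-1}\bz\|^2\sigma^\delta\,d\sigma=CN\e\,(\rho(X)\bz,\bz)_t .
\]
Use \eqref{HP} and take $K\ge2C/\delta$.
\end{proof}

\subsection{The weight}
With the vectors of Lemma \ref{SAMP}, define the continuous function
\[
\Xi(t,\tau)=\sum_i\big(\rho(\bL(t)-\tau)\bM^{-1}e_i,\bM^{-1}e_i\big)_t .
\]

\begin{lemma}\label{WT}
For large $N$ there is a Lipschitz function $\tau:[t_0,\infty)\to[N,2N]$, with $KN\e\le\tau'=O(N)$, such that $\mu:=\dist(\tau,\spec\bL)+\sqrt{\tau'}$ satisfies, for a.e.\ $t$,
\begin{gather}
\max\{s,\ K\omega_1,\ K\tilde\omega_0/N\}\le\mu\le3N,\label{MU1}\\
\text{either }\ \mu\ge K\omega_2,\qquad\text{or }\ \Xi\le2\Xi_0\text{ and }\omega_2\le\eta_0 .\label{MU2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta$ be continuous, $0\le\zeta\le1$, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. By Carath\'eodory's theorem there is a solution of $\tau(t_0)=N$,
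\begin{align*}
\tau'={}&KN\e+K^2\omega_1^21_{\{K\omega_1>s\}}+K^2N^{-2}\tilde\omega_0^21_{\{K\tilde\omega_0>Ns\}}+K^2\omega_2^21_{\{\omega_2>\eta_0\}}\\
&+s^2\zeta\big(\dist(\tau,\spec\bL)/s\big)+K^2\omega_2^2\big(1-\zeta(\Xi/\Xi_0)\big).
\end{align*}
As long as $\tau\le2N$, properties \eqref{MU1} and \eqref{MU2} follow directly from this equation. So it suffices to show that, on any interval $[t_0,T]$ where $\tau\le2N$, the integrals of the six terms add up to less than $N$. The first is at most $N/4$ by \eqref{T0}.

If $\omega$ is bounded and $\omega=o(t^{-\beta})$ with $0<\beta<1/2$, then $\int_{\{\omega>\lambda\}}\omega^2\,dt=o(\lambda^{2-1/\beta})$ as $\lambda\to0$. The same holds with $O$ in place of $o$. Now
\[
\frac1{\beta_1}-2=\frac1{n-2}\quad(n\ge3),\qquad\frac1{\beta_0}-2=\frac3{n-3}\quad(n\ge4),
\]
and $\e\in L^2$. Hence the second and third integrals are $o(N)$ in these dimensions. In the remaining dimensions they are $O(1)$: the thresholds $s$, respectively $Ns$, do not tend to zero, $\omega_0$ and $\omega_1$ tend to zero, and $Ns\to\infty$ if $n=2$. The fourth integral is $O(\eta_0^{2-1/b})=o(N)$ by \eqref{DEL}.

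The fifth term is at most $\tau'\sum_j1_{\{|\tau-\Lambda_j|<2s\}}$. By \eqref{WEYL}, only $CN^{n-1}$ indices $j$ ever contribute. For these, $|\Lambda_j'|\le CN\e\le\tau'/2$ at all times, so $\tau'\le2(\tau-\Lambda_j)'$. Each index therefore contributes at most $8s$. The total is at most $C\e_1N\le N/4$ if $\e_1$ is small.

For the last term let $G(t)=\sum_i\langle\bH e_i,e_i\rangle$. By \eqref{RHO} and Lemma \ref{DER},
\[
|G|\le CN^{n-2+\delta},\qquad G'\le-\tfrac\delta2\tau'\Xi+C\tau'N^{n-3+\delta}.
\]
Since $\int_{t_0}^T\tau'\le N$, we get $\int_{t_0}^T\tau'\Xi\le CN^{n-2+\delta}$. The last term is at most $\tau'1_{\{\Xi>\Xi_0\}}$, so its integral is at most $CN^{n-2+\delta}/\Xi_0\le CN^{1-\delta}$.
\end{proof}

\subsection{The monotonicity formula}
Take $\tau$ from Lemma \ref{WT} and let $\phi'=\tau$. Put
\[
Q=e^{2\phi}(h(X)\by,\by)_t,\qquad W(\xi)=(\xi^2+\tau')\rho(\xi),\qquad\cE=(W(X)\by,\by)_t .
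\]

\begin{proposition}\label{MON}
For large $N$, the function $Q$ agrees a.e.\ with a locally absolutely continuous function on $(t_0,\infty)$, and
\[
Q'\le-\tfrac\delta4e^{2\phi}\cE\le-cs^{1+\delta}e^{2\phi}\|\by\|^2 .
\]
\end{proposition}

\begin{proof}
We have $Q=e^{2\phi}\langle\bH\bM\by,\bM\by\rangle$. By \eqref{SYS} and the mapping properties of $\bH$, the product rule applies: mollify $\bM\by$ in $t$ and pass to the limit. Writing $\bz=h(X)\by$ and $\varphi$ for its first component, we obtain
\[
e^{-2\phi}Q'=\langle\bH'\bM\by,\bM\by\rangle-2(Xh(X)\by,\by)_t-2\langle F,\varphi\rangle .
\]
By Lemma \ref{DER},
\begin{equation}\label{QP}
e^{-2\phi}Q'\le-\tfrac\delta2\cE+\tau'N^{\delta-1}\|\by\|^2+2|\langle F,\varphi\rangle| .
\end{equation}

On the spectrum of $X$ we have $\xi^2+\tau'\asymp(|\xi|+\mu)^2$. Since $s\le\mu\le3N$, \eqref{RHO} gives there
\[
W\ge c\min\{|\xi|+\mu,N\}^{1+\delta},\qquad
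\frac{h^2}W\le\min\{\rho,C\mu^{\delta-1}\},\qquad\frac{\xi^2h^2}W\le CN^{1+\delta}.
\]
For $|\xi|\le N/2$ it also gives $1/W\le Cs^{-2\delta}\rho$. The spectral theorem yields
\begin{equation}\label{B1}
\|\by\|^2\le C\mu^{-1-\delta}\cE,\qquad\|\bz\|^2\le C\mu^{\delta-1}\cE,\qquad\|X\bz\|^2\le CN^{1+\delta}\cE .
\end{equation}
Since $\langle\bz,e_i\rangle=(\bz,\bM^{-1}e_i)_t$, the Cauchy--Schwarz inequality gives $\sum_i\langle\bz,e_i\rangle^2\le\Xi\cE$. By Lemma \ref{SAMP},
\begin{equation}\label{B2}
\|\varphi\|_\partial^2\le C\big(N\min\{\mu^{\delta-1},\Xi\}+N^\delta\big)\cE .
\end{equation}

Next split the vector in \eqref{LV} as $\bv=\bv^\flat+\bv^\sharp$, with $\bv^\flat=1_{\{|X|\le N/2\}}\bv$. The first component of $\bv^\sharp$ has squared $H^1$ norm at most $C\|\bL\bv^\sharp\|^2\le CN^{-1-\delta}\cE$. On the spectral subspace of $\bv^\flat$ we have $\bL\ge N/2$, so
\[
\|\bv^\flat\|^2\le CN^{-2}\mu^{-1-\delta}\cE,\qquad\|X\bv^\flat\|^2\le CN^{-1-\delta}\cE,\qquad
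\sum_i\langle\bv^\flat,e_i\rangle^2\le CN^{-2}s^{-2\delta}\Xi\cE .
\]
Using Lemma \ref{SAMP} again,
\begin{equation}\label{B3}
\begin{split}
\|v\|^2&\le C\big(N^{-2}\mu^{-1-\delta}+N^{-1-\delta}\big)\cE,\\
\|v\|_\partial^2&\le C\big(N^{-1}\min\{\mu^{-1-\delta},s^{-2\delta}\Xi\}+N^{-1-\delta}\big)\cE .
\end{split}
\end{equation}

We now estimate the errors in \eqref{QP}. First, since $\mu^2\ge\tau'$,
\[
\tau'N^{\delta-1}\|\by\|^2\le C(\tau'/N^2)^{(1-\delta)/2}\cE=o(1)\cE .
\]
Second, by \eqref{B1}, \eqref{B3} and \eqref{MU1},
\[
(\omega_1\|\by\|+\tilde\omega_0\|v\|)\|\varphi\|\le C\Big(\frac{\omega_1}\mu+\frac{\tilde\omega_0}{N\mu}
+\Big(\frac{\tilde\omega_0}{N\mu}\Big)^{\frac{1-\delta}2}\tilde\omega_0^{\frac{1+\delta}2}N^{-\delta}\Big)\cE
\le\Big(\frac CK+o(1)\Big)\cE .
\]
Third, by \eqref{B2} and \eqref{B3},
\[
\omega_2^2\|v\|_\partial^2\|\varphi\|_\partial^2\le C\omega_2^2\min\big\{\mu^{-2}+N^{-\delta}\mu^{\delta-1},\ s^{-2\delta}(\Xi+1)^2\big\}\cE^2 .
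\]
In the first case of \eqref{MU2} this is at most $(CK^{-2}+o(1))\cE^2$. In the second it is $o(1)\cE^2$, because $\eta_0s^{-\delta}\Xi_0=O(N^{-\delta})$. Insert these bounds in \eqref{F} and \eqref{QP}, and take $K$ and then $N$ large. The second inequality of the proposition follows from \eqref{B1}.
\end{proof}

\subsection{Conclusion}
Let $u$ vanish to infinite order. By Caccioppoli's inequality, $e^{\lambda t}\|\by\|^2$ is integrable on $(t_0,\infty)$ for every $\lambda$. Thus $Q$ is integrable and nonincreasing, so it tends to $0$. Integrate Proposition \ref{MON} and use $|h|\le CN^\delta$ and $\tau\ge N$. For a.e.\ $t>t_0$ and all large integers $N$,
\[
\int_t^\infty e^{2N(t'-t)}\|\by(t')\|^2\,dt'\le CN^\delta s^{-1-\delta}\|\by(t)\|^2 .
\]
The right-hand side is polynomial in $N$. Hence $\by=0$, and so $u=0$, for $t>t_0$.

If $u=0$ for $t\ge t_1$, we may replace $A(t,\cdot)$ by $A(t_1,\cdot)$, and $\e$ by $0$, for $t>t_1$. Then \eqref{T0} holds for every $t_0>0$ with $(t_1-t_0)\|\e\|_\infty\le1/(4K)$, and the argument applies again. Iterating gives $u\equiv0$.\qed

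\section{Proof of Theorem \ref{T2}}\label{S4}

Put $\fm(t)=\|u\|^2+\|\nabla_{t,\theta}u\|^2$ and $I_\tau(T,T')=\int_T^{T'}e^{2\tau t}\fm\,dt$. Let
\[
\gamma=\sup\{\tau\in\R:I_\tau(0,\infty)<\infty\}.
\]
By Theorem \ref{T1}, $\gamma<\infty$. Since $u\in H^1(\Omega_1)$, we have $e^{-c_nt}\nabla_{t,\theta}u\in L^2$, and so $\gamma\ge-c_n$.

\emph{Step 1: two-sided bounds.}
Let $\cP_0$ be the operator with weight $A_0$ and zero conormal data, understood as a map from $H^1(\R\times\Sigma)$ to its dual. Let $\mathcal S=\{\gamma_k,-2c_n-\gamma_k:k\ge1\}$. For real $\tau\notin\mathcal S$,
\[
|(i\xi-\tau)^2-2c_n(i\xi-\tau)-\lambda_k|\ge c_\tau(1+\xi^2+\lambda_k)\qquad(\xi\in\R,\ k\ge1).
\]
By the Fourier transform in $t$ and the eigenfunction expansion in $\theta$,
$\|e^{\tau t}w\|_{H^1}\le C_\tau\|e^{\tau t}\cP_0w\|_{(H^1)^*}$ for compactly supported $w\in H^1(\R\times\Sigma)$.
Apply this to $u$ times a cut-off function. Since $A\to A_0$ and $\omega_i\to0$, the perturbation is absorbed for $T$ larger than some $T_\tau$. We obtain, for $T'>T+1$,
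\[
I_\tau(T+1,T')\le C_\tau\big(I_\tau(T,T+1)+I_\tau(T',T'+1)\big).
\]
Take $\tau_-<\gamma<\tau_+$, both outside $\mathcal S$. For $\tau_-$ let $T'\to\infty$. For $\tau_+$ fix $T$ and note that the left-hand side diverges as $T'\to\infty$. Thus, for some $T_0$ and all large $T$,
\begin{equation}\label{TWO}
I_{\tau_-}(T,\infty)\le CI_{\tau_-}(T,T+1),\qquad I_{\tau_+}(T_0,T)\le CI_{\tau_+}(T,T+1).
\end{equation}
In particular $I_0(T,T+1)>0$.

\emph{Step 2: local limits.}
Let $u^T=u(T+\cdot,\cdot)/I_0(T,T+1)^{1/2}$. By \eqref{TWO}, every sequence $T\to\infty$ has a subsequence along which $u^T\to\tilde u$ weakly in $H^1$ and strongly in $L^2$ on bounded parts of $\R\times\Sigma$. Moreover $\cP_0\tilde u=0$, and $\cP_0(u^T-\tilde u)\to0$ locally in $(H^1)^*$. Caccioppoli's inequality for $u^T-\tilde u$ shows that the convergence is locally strong in $H^1$. Hence $\tilde u\ne0$.

By \eqref{TWO}, $e^{\tau_-t}\tilde u$ is square integrable for $t>0$, and $e^{\tau_+t}\tilde u$ for $t<0$. So the eigenfunction expansion of $\tilde u$ contains only exponentials $e^{-\gamma't}$ with $\gamma'\in\mathcal S\cap(\tau_-,\tau_+)$. Since $\tau_\pm$ are arbitrarily close to $\gamma$, and $\gamma\ge-c_n$, we get $\gamma=\gamma_k$ for some $k$ and
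\begin{equation}\label{LIM}
\tilde u=e^{-\gamma t}\psi(\theta),\qquad\text{or else}\qquad n=2,\ \gamma=0,\ \tilde u=C_1+C_2t,
\end{equation}
where $\psi$ is an eigenfunction for $\lambda_k$.

\emph{Step 3: the case $\gamma+c_n>0$.}
Choose $\tau_->-c_n$. Then \eqref{TWO} shows that, in the original variables,
$\int_{\Omega_r}(|\nabla u^T|^2+|x|^{-2}|u^T|^2)\to0$ as $r\to0$, uniformly in large $T$. So $u^T\to\tilde u$ in $H^1(\Omega_1)$. By the trace theorem $H(e^{-T})/I_0(T,T+1)\to\int_\Sigma a_0\psi^2>0$, which gives the asserted blow-up after normalizing $\psi$. By \eqref{GR} and \eqref{TR}, the terms of $D$ containing $f$ and $g$ are $o(H)$. Therefore
\[
\mathcal N(e^{-T})\to\frac{\int_{\Omega_1}A_0\nabla\tilde u\cdot\nabla\tilde u}{\int_\Sigma a_0\psi^2}=\gamma .
\]
The limit does not depend on the subsequence.

\emph{Step 4: the case $n=2$, $\gamma=0$.}
Let $E(T)=\int_T^\infty\|\nabla_{t,\theta}u\|^2dt<\infty$. Hardy's inequality gives
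\[
\int_T^\infty t^{-2}\|u\|^2dt\le CE(T)+CI_0(T,T+1).
\]
Thus, by \eqref{N2} and \eqref{TR}, the integrals of $|gu|$ and $|fu|$ over $\{t>T\}$ are $o(1)(E(T)+I_0(T,T+1))$. Test the equation with $u$ times a cut-off that rises from $0$ to $1$ on $(T,T+1)$. This is allowed, since a further cut-off on $(R,2R)$ produces an error that tends to zero by Hardy's inequality. We obtain
\[
E(T+1)\le C\int_T^{T+1}\|u\|\,\|\partial_tu\|\,dt+o(1)I_0(T,T+1).
\]
So $\tilde u$ has finite energy for $t>1$, and $C_2=0$ in \eqref{LIM}. The same inequality now gives $E(T)=o(I_0(T,T+1))$. Hence $u^T\to C_1\ne0$ in $H^1(\Omega_1)$, and $\mathcal N\to0$.\qed

\section{Proof of Theorem \ref{T3}}\label{S5}

We use the following classical fact \cite{GL}: a weak solution of a uniformly elliptic equation with Lipschitz leading coefficients and a bounded potential, on a connected open set, vanishes identically if it vanishes on an open subset.

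An eigenfunction $\psi$ cannot have zero trace on $\partial\Sigma$. Otherwise, extend $A_0$ as a Lipschitz weight across a point of $\partial\Sigma$, and extend $\psi$ by zero. By the Neumann condition the extension is still a weak solution. It vanishes on an open set, so $\psi\equiv0$.

Suppose that $u\not\equiv0$. Steps 1 and 2 of Section \ref{S4} do not use \eqref{N2}, and every limit \eqref{LIM} has nonzero trace on $(0,1)\times\partial\Sigma$. By compactness,
\[
I_0(T,T+1)\le C\int_T^{T+1}\|u\|_\partial^2\,dt\qquad\text{for all large }T.
\]
By hypothesis the right-hand side decays faster than any exponential. This contradicts $\gamma<\infty$.\qed

\section{Proof of Theorem \ref{T4}}\label{S6}

We build an approximate solution that passes through a sequence of modes of increasing frequency, and then correct it. It suffices to work for large $t$ and to rescale at the end. Constants may now depend on the whole construction, but not on $t$ or on the frequency.

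\subsection{Correcting an approximate solution}
The following lemma is a variant of the harmonic replacement near the nodal set used in \cite{FK}. Let $N(t)\to\infty$ have bounded derivative, and let $\fw(t,\theta)>0$ satisfy $|\nabla\log\fw|\le CN$. We call a bounded function $U$ \emph{nondegenerate} if every sequence of points $P$ with $t\to\infty$ has a subsequence with this property: in local coordinates, $U(P+\cdot/N(P))$ differs by $o(1)$, on bounded sets, from a fixed nonzero real analytic function.

\begin{lemma}\label{COR}
Let $A$ satisfy \eqref{A1}, let $q$ be bounded, and let $\mathfrak e=N^\beta$ with $\beta<2$. Suppose that $u_0\in H^1_{\rm loc}$, that $u_0/\fw$ is nondegenerate, and that
\[
|\cP u_0|\le C\mathfrak e\fw,\qquad|\cB u_0-qu_0|\le C\mathfrak e\fw/N .
\]
Then, for large $t$, there is $u\not\equiv0$ with $|u|\le C\fw$, $\cB u=qu$ and $|\cP u|\le C\mathfrak e|u|$. If $A$ is uniformly Lipschitz in $(t,\theta)$ and $|\partial_tu_0|\ge cN|u_0|-o(N)\fw$, then also $|\cP u|\le C\mathfrak eN^{-1}|\partial_tu|$.
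\end{lemma}

\begin{proof}
Let $\eta_1>0$ be small and $K$ large. The zero set of a nonzero analytic function has measure zero. So by nondegeneracy there are $\e'>0$ and $t_0$ such that, for $t\ge t_0$, the complement of
\[
G=\{|u_0|\ge\e'\fw,\ \dist(\theta,\partial\Sigma)\ge\e'/N\}
\]
has measure at most $\eta_1N^{-n}$ in each ball of radius $1/N$. On $(t_0,T)\times\Sigma$ consider
\[
-\cP w+KN^21_Gw=\cP u_0,\qquad\cB w-qw=qu_0-\cB u_0,\qquad w=0\text{ for }t\in\{t_0,T\}.
\]
Weak solutions are bounded. Fix a point $P$. Let $B^j$ be the part of this cylinder within distance $j/(4N(P))$ of $P$, let $S=\sup_{B^4}|w|$, and let $m=(\mathfrak e\fw/N^2)(P)$. The De Giorgi--Moser estimate and Caccioppoli's inequality, at scale $1/N$, give
\[
\sup_{B^1}w^2\le CN^n\int_{B^2}w^2+Cm^2,\qquad KN^n\int_{B^2\cap G}w^2\le C(S^2+m^2).
\]
The constants do not depend on $K$ or $G$, because the term containing them has the favorable sign. Thus $\sup_{B^1}|w|\le C(K^{-1}+\eta_1)^{1/2}S+Cm$.

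The function $\mathfrak e\fw/N^2$ is comparable to $m$ on $B^4$. Divide by it, take the supremum over $P$, and absorb. This gives $|w|\le C\mathfrak e\fw/N^2$, uniformly in $T$. The same argument gives uniqueness, and hence existence by the Fredholm alternative. Let $T\to\infty$ along a subsequence and put $u=u_0+w$.

Then $\cB u=qu$ and $\cP u=KN^21_Gw$, so $|\cP u|\le C\mathfrak e\fw1_G$. On $G$ we have $|u|\ge\e'\fw/2$ for large $t$. Under the additional assumptions, interior estimates give $|\nabla w|\le C\mathfrak e\fw/N$ on $G$ for $t>t_0+1$. So $|\partial_tu|\ge cN\fw$ on $G$ for large $t$.
\end{proof}

\subsection{Spectra with small gaps}
Let $d\ge2$, and fix a small $\eta=\eta(d)>0$. For $p=1,2$ let
\[
\cM_p=\{m\in\mathbb N^d:\eta m_p\le m_i\le2\eta m_p\text{ for }i\ne p\}.
\]
For $\alpha\in[1,2]^d$ and large $m$ in the convex cone $\{m\in\R^d:m_i\ge\eta|m|/4\text{ for all }i\}$, consider
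\begin{equation}\label{SYM}
\lambda_\alpha(m)=\sum_i\alpha_im_i^2+r_\alpha(m),\qquad|\partial_m^j\partial_\alpha^kr_\alpha(m)|\le C_{jk}\,\varrho\,|m|^{2-|j|},
\end{equation}
with $\varrho\ge0$ small enough. Fix a small $\kappa\in(0,1/4)$.

\begin{lemma}\label{GAP}
There is $\alpha$ such that the following holds for $p=1,2$ and all large $N\in2^{\mathbb N}$. Every $\xi\in[N^2,16N^2]$ lies within $CN$ of $\lambda_\alpha(\cM_p)$. The set $E_N$ of those $\xi$ at distance more than $\delta_N=N^{2-d+2\kappa}$ from $\lambda_\alpha(\cM_p)$ has measure at most $N^{2-\kappa}$.
\end{lemma}

\begin{proof}
Let $M=\{m\in\cM_p:N/4\le m_p\le8N\}$ and
\[
D_\ell(\xi)=\ell^{-1}\#\{m\in M:|\lambda_\alpha(m)-\xi|\le\ell\},\qquad S(\sigma)=\sum_{m\in M}e^{i\sigma\lambda_\alpha(m)}.
\]
Put $m^*=\sqrt{\xi/\alpha_p}$, and fix integers $m_i\in[1.4\eta m^*,1.6\eta m^*]$ for $i\ne p$. As $m_p$ runs from $0.9m^*$ to $1.1m^*$, the value $\lambda_\alpha(m)$ crosses $\xi$ in steps of size $O(N)$. So $D_R\ge cN^{d-2}$ on $[N^2,16N^2]$, with $R=CN$. This proves the first claim.

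On $E_N$ we have $D_{\delta_N}=0$. Plancherel's theorem, applied to $D_R-D_{\delta_N}$, gives
\[
N^{2d-4}|E_N|\le C\int_\R\min\{N|\sigma|,1,(\delta_N|\sigma|)^{-1}\}^2|S(\sigma)|^2\,d\sigma .
\]
Choose $\alpha$ at random, with a smooth density compactly supported in $(1,2)^d$. For $m,m'\in M$, the $\alpha$-gradient of $\lambda_\alpha(m)-\lambda_\alpha(m')$ has length at least $cN|m-m'|$. All its $\alpha$-derivatives are $O(N|m-m'|)$. Integrating by parts in $\alpha$,
\[
\mathbb E|S(\sigma)|^2\le C\sum_{m,m'}(1+N|\sigma||m-m'|)^{-d-1}
\le CN^d\min\Big\{N,1+\frac1{N|\sigma|}\Big\}^d\le CN^d+\frac{CN^{2d-2}}{(N\sigma)^2}.
\]
Hence $\mathbb E|E_N|\le CN^{4-2d}(N^d/\delta_N+N^{2d-3})\le CN^{2-2\kappa}$. Conclude by Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection{The sequence of modes}\label{SCH}
Fix $\alpha$ as in Lemma \ref{GAP}. We choose $k_j\in\cM_1$ for odd $j$ and $k_j\in\cM_2$ for even $j$, starting from a large $k_1$. Given $k_j$, put $N_j=\lambda_\alpha(k_j)^{1/2}$ and $s_j=N_j^{1-d+2\kappa}$. Let $k_{j+1}$ minimize
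\[
\Delta_j=\lambda_\alpha(k_{j+1})-\lambda_\alpha(k_j)\qquad\text{subject to}\qquad\Delta_j\ge N_js_j .
\]
Then $\Delta_j\le CN_j$. Call $j$ \emph{wide} if $\Delta_j>C_1N_js_j$, with $C_1$ large. If $j$ is wide and $N\le N_j<2N$, at least half of the interval from $\lambda_\alpha(k_j)$ to $\lambda_\alpha(k_{j+1})$ lies in one of the two sets $E_N$. So the wide indices in this range satisfy $\sum\Delta_j\le CN^{2-\kappa}$. The range contains at most $CN^{d-2\kappa}$ indices altogether.

Wide gaps will be closed by deforming the weight. In each example, the deformation at step $j$ depends on a small parameter $z$. It changes the eigenvalues $\lambda_\alpha(k_j)$ and $\lambda_\alpha(k_{j+1})$ into smooth functions $\lambda^-(z)$ and $\lambda^+(z)$ such that
\begin{equation}\label{DEF}
|\partial_z\lambda^\pm|+|\partial_z^2\lambda^\pm|\le CN_j^2,\qquad|\partial_z(\lambda^+-\lambda^-)|\ge cN_j^2 .
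\end{equation}
Hence $\lambda^+(z_j)=\lambda^-(z_j)$ for some $|z_j|\le C\Delta_j/N_j^2$.

Let $t_{j+1}-t_j$ be $N_j^{\kappa/2}\Delta_j/(N_js_j^2)$ if $j$ is wide, and $1/s_j$ otherwise. Using rescaled copies of fixed cut-offs, define two objects.
\begin{itemize}
\item A smooth partition of unity $\{c_j(t)\}$. On $[t_j,t_{j+1}]$ we have $c_j+c_{j+1}=1$, with $c_j=1$ on the first third and $c_{j+1}=1$ on the last third.
\item A smooth function $z(t)$. On $[t_j,t_{j+1}]$ it is $0$ if $j$ is not wide. Otherwise it equals $z_j$ on the middle third and vanishes near the endpoints.
\end{itemize}
Let $\lambda_j(t)$ now denote the eigenvalue of the $j$-th mode under the deformation in force at time $t$. Put
\[
\bar\lambda=\sum_jc_j\lambda_j,\qquad N(t)=\bar\lambda^{1/2},\qquad s(t)=N^{1-d+2\kappa}.
\]
On the support of $c_j$, for $i=1,2$,
\begin{equation}\label{SLOW}
\begin{gathered}
|\lambda_j-\bar\lambda|\le CNs,\qquad|\lambda_j^{(i)}|+|\bar\lambda^{(i)}|\le CNs^{i+1},\\
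|z|\le C/N,\qquad|z^{(i)}|\le CN^{-1-\kappa/2}s^{i+1},
\end{gathered}
\end{equation}
and $|c_j^{(i)}|\le C_is^i$ for all $i$. By the two counts above, a dyadic range of frequencies lasts for a time at most $CN/s^2$. Therefore
\begin{equation}\label{TIME}
t\le CN/s^2\le CN^{2d-1},\qquad|z'|\le Ct^{-1-c}\quad\text{for some }c>0.
\end{equation}
In both examples $|\partial_tA|\le C|z'|$, so \eqref{A2} holds as stated in the theorem.

\subsection{Proof of (i)}
Let $d=n-1$. Use spherical coordinates in which the round metric is given recursively by $\mathsf g_1=d\theta_1^2$ and $\mathsf g_i=d\theta_i^2+\cos^2\theta_i\,\mathsf g_{i-1}$. Let $\Sigma$ be the box $\theta_i=\varrho y_i/\sqrt{\alpha_i}$, $y\in(0,\pi)^d$, with $\varrho>0$ small. The weight will be a scalar $A(t,y_1)$.

\emph{Approximate eigenfunctions.}
Put $\mathsf c_i=\cos\theta_i$. For $\psi=\prod_iX_i(y_i)$, the equation $\varrho^2A^{-1}\dv_\theta(A\nabla_\theta\psi)=-\ell_d\psi$ separates into
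\[
-\alpha_1A^{-1}(AX_1')'=\ell_1X_1,\qquad
\alpha_i\mathsf c_i^{1-i}(\mathsf c_i^{i-1}X_i')'+(\ell_i-\ell_{i-1}\mathsf c_i^{-2})X_i=0\quad(i\ge2).
\]
For $A=1$ take $X_1=\cos(m_1y_1)$ and $\ell_1=\alpha_1m_1^2$. For $i\ge2$, the function $\mathsf c_i^{(i-1)/2}X_i$ must solve $X''+PX=0$, where $P$ is the even function
\[
P=\alpha_i^{-1}(\ell_i-\ell_{i-1}\mathsf c_i^{-2})-\mathsf c_i^{(1-i)/2}\big(\mathsf c_i^{(i-1)/2}\big)''.
\]
We work where $\ell_{i-1}\asymp\ell_i-\ell_{i-1}\asymp|m|^2$, so $P\asymp|m|^2$ for small $\varrho$. Use the WKB iteration
\[
p_0=P^{1/2},\qquad p_{l+1}^2=P+p_l^{1/2}(p_l^{-1/2})''.
\]
By induction, $p_{l+1}^2-p_l^2$ and its $y$-derivatives are $O(|m|^{-2l})$. With $p=p_n$, the function
\[
X_i=\mathsf a\cos\int_0^{y_i}p,\qquad\mathsf a=\mathsf c_i^{(1-i)/2}\big(p(0)/p\big)^{1/2},
\]
therefore solves its equation up to $O(|m|^{-2n})$, and $X_i'(0)=0$. We have $X_i'(\pi)=0$ provided that
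\[
\int_0^\pi p-\arctan\frac{\mathsf a'(\pi)}{\mathsf a(\pi)p(\pi)}=\pi m_i .
\]
After division by $|m|$, this equation is smooth in $\ell_i/|m|^2$, $\ell_{i-1}/|m|^2$, $m/|m|$, $1/|m|$, $\alpha$ and $\varrho$. At $\varrho=0$ it has the simple root $\ell_i=\ell_{i-1}+\alpha_im_i^2$. By the implicit function theorem, $\lambda_\alpha(m):=\ell_d$ is defined for real $m$ and satisfies \eqref{SYM}. Also $\partial_{m_1}^lX_i=O(1)$ for $i\ge2$ and $l\le2$. We apply Lemma \ref{GAP} and Section \ref{SCH} to this function.

\emph{The deformation.}
Of $k_j$ and $k_{j+1}$, one lies in $\cM_1$. Call its first coordinate $m_1$, and write the first coordinate of the other as $\varkappa m_1$. Then $\varkappa\in[\eta/2,3\eta]$. Take
\[
A=1+z\cos2\vartheta,\qquad\vartheta=m_1y_1,
\]
and consider $-A^{-1}\partial_\vartheta A\partial_\vartheta$. At $z=0$, the eigenvalue $1$ is simple among even $2\pi$-periodic functions. The eigenvalue $\varkappa^2$ is simple among functions $e^{i\varkappa\vartheta}w(\vartheta)$ with $\pi$-periodic $w$. Analytic perturbation theory, uniformly in $\varkappa$, gives eigenvalues
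\[
1-z+O(z^2)\qquad\text{and}\qquad\varkappa^2+O(z^2),
\]
with eigenfunctions $\cos\vartheta+O(z)$ and $e^{i\varkappa\vartheta}w_z(\vartheta)$. Here $w_z=1+O(z)$, and we may normalize so that $w_z(-\vartheta)=\overline{w_z(\vartheta)}$. The real parts of both eigenfunctions are even about $\vartheta=0$ and about $\vartheta=\pi m_1$, since $m_1$ and $\varkappa m_1$ are integers. So they satisfy the Neumann conditions.

Use these real parts as $X_1$. In $\lambda_\alpha$ and in $X_2,\dots,X_d$, replace the first coordinate of the mode by $m_1$ times the square root of the perturbed eigenvalue. Then \eqref{DEF} holds, and the resulting products $\psi_j$ satisfy $|\partial_z^l\psi_j|\le CN^l$ for $l\le2$. By \eqref{SLOW}, $A\to1$ and $|\nabla_{t,\theta}A|\le C$.

\emph{The solution.}
Let $\gamma(t)>0$ solve $\gamma^2+(n-2)\gamma=\varrho^{-2}\bar\lambda$. Put $\fw=e^{-\int\gamma}$, $U=\sum_jc_j\psi_j$ and $u_0=\fw U$. Then $\cB u_0=0$ and
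\[
\frac{\cP u_0}{A\fw}=\varrho^{-2}\sum_jc_j(\bar\lambda-\lambda_j)\psi_j-(2\gamma+n-2)U_t+U_{tt}-\gamma'U+\frac{A_t}A(U_t-\gamma U)+O(N^{-2n}).
\]
By \eqref{SLOW}, $U_t=O(s)$ and the right-hand side is $O(Ns)$.

At scale $1/N$, each $\psi_j$ is asymptotic to a nonzero product of cosines. The two active modes have different $y_1$-frequencies in the limit, since $\varkappa\le3\eta$. So $U$ is nondegenerate. Lemma \ref{COR}, with $q=0$ and $\mathfrak e=Ns$, gives $u\not\equiv0$ with $\cB u=0$ and
\[
|\cP u|\le CN^{3-n+2\kappa}|u|,\qquad|\cP u|\le CN^{2-n+2\kappa}|\partial_tu| .
\]
By \eqref{TIME}, $N\ge ct^{1/(2n-3)}$. For small $\kappa$, the first inequality gives the case $i=0$ and the second gives the case $i=1$. Since $|u|\le C\fw$ and $\gamma\to\infty$, the solution vanishes to infinite order. It belongs to $H^1$ by Caccioppoli's inequality.

\subsection{Proof of (ii)}
Let $d=n-2\ge2$ and $r_\alpha=0$. Let $\Sigma$ be a collar of an embedded torus $\mathbb T^d\subset\mathbb S^{n-1}$, with coordinates $(\vartheta,y)\in\mathbb T^d\times(0,\pi)$. We choose $A$ so that, up to smooth positive factors,
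\[
\cP=\partial_t^2-(n-2)\partial_t+\partial_y^2+\ell(y)\sum_i\alpha_i(t)\partial_{\vartheta_i}^2,\qquad\cB=\pm\partial_y .
\]
Here $\ell(y)=1+y^\kappa$ and $\alpha(t)=\alpha+(z(t),0,\dots,0)$. Explicitly, $a$ is the density of $d\vartheta\,dy$ with respect to surface measure, and $\widehat A$ is $a$ times the above diagonal tensor. Conditions \eqref{A1} and \eqref{DEF} hold.

\emph{Modes confined near the boundary.}
Let $E(\lambda)$ be the first Neumann eigenvalue of $-\partial_y^2+\lambda\ell$ on $(0,\pi)$, where $\lambda=N^2$ is large. Let $Y>0$ be its eigenfunction, with $Y(0)=1$. Put $\mu=\lambda^{1/(2+\kappa)}$, so $N^{1-\kappa}\le\mu=o(N)$. A test function at scale $1/\mu$ gives $\lambda\le E\le\lambda+C\mu^2$.

Since $\lambda\ell-E$ is increasing in $y$, the function $Y$ is decreasing. The Riccati equation gives $|Y'/Y|\le CN$. For $y\ge C/\mu$ we have $\lambda\ell-E\ge\mu^2$. Comparison with $\cosh\mu(\pi-y)$ there, and monotonicity elsewhere, give
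\begin{equation}\label{CONF}
\int_y^\pi Y^2\le C\mu^{-1}Y(y)^2\qquad(0\le y\le\pi).
\end{equation}
Let $Z(y;\lambda_*,E_*)$ solve $-Z''+(\lambda_*\ell-E_*)Z=0$ with $Z(0)=1$ and $Z'(\pi)=0$. With $V=(\lambda_*-\lambda)\ell-(E_*-E)$, the ratio $w=Z/Y$ is determined by
\[
w(y)=1-\int_0^yY(y')^{-2}\int_{y'}^\pi VY^2w .
\]
By \eqref{CONF} this is a contraction for complex parameters with $|\lambda_*-\lambda|+|E_*-E|\le c\mu$. In that region $Z/Y$ and $Z'(0)$ are holomorphic and bounded. By Cauchy's estimates, their parameter derivatives of order $l$ are $O(\mu^{-l})$ on a smaller region.

We have $Z'(0;\lambda,E(\lambda))=0$, and $\partial_{E_*}Z'(0)=\int Y^2\ge c/N$ at that point. Also $E'(\lambda)=\int\ell Y^2/\int Y^2=O(1)$. Implicit differentiation gives $E''(\lambda)=O(N/\mu^2)$.

From now on $\lambda=\bar\lambda(t)$, and $\bar E(t)=E(\bar\lambda(t))$. Since $s\le N^{-1+2\kappa}$, we have $Ns=o(\mu)$ and $|\bar E^{(i)}|\le CNs^{i+1}$ for $i=1,2$. Let $\gamma>0$ solve $\gamma^2+(n-2)\gamma=\bar E$. Put $\tilde\gamma=2\gamma+n-2$ and
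\[
Z_j=Z(\cdot\,;\lambda_j,\bar E),\qquad\dot Z_j=\partial_{E_*}Z(\cdot\,;\lambda_j,\bar E),\qquad U_j=c_jZ_j-\tilde\gamma c_j'\dot Z_j .
\]
Then $U_j=c_j$ at $y=0$. Write $f_j=\partial_yU_j|_{y=0}$. For $i\le2$, the estimates above give
\begin{equation}\label{ZJ}
\partial_t^i(Z_j-Y)=O(Ns^{i+1}/\mu)Y,\qquad\partial_t^i\dot Z_j=O(s^i/\mu)Y,\qquad\partial_t^if_j=O(Ns^{i+1}/\mu).
\end{equation}
For $i=1,2$ the first bound holds for $Z_j$ and for $Y$ separately.

\emph{The Robin coefficient.}
On $[t_j,t_{j+1}]$ write $k=k_j$, $k'=k_{j+1}$ and
\[
U^\partial=c_j\cos(k\cdot\vartheta)+c_{j+1}\cos(k'\cdot\vartheta),\qquad
q=U^\partial\big(\tilde f_j\cos(k\cdot\vartheta)+\tilde f_{j+1}\cos(k'\cdot\vartheta)\big),
\]
where
\[
\begin{pmatrix}\frac34c_j^2+\frac12c_{j+1}^2&c_jc_{j+1}\\ c_jc_{j+1}&\frac12c_j^2+\frac34c_{j+1}^2\end{pmatrix}
\begin{pmatrix}\tilde f_j\\ \tilde f_{j+1}\end{pmatrix}=\begin{pmatrix}f_j\\ f_{j+1}\end{pmatrix}.
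\]
This matrix is uniformly invertible. Where only one mode is active, $q$ involves only that mode, so $q$ is smooth across the times $t_j$. Expanding the product,
\[
qU^\partial=f_j\cos(k\cdot\vartheta)+f_{j+1}\cos(k'\cdot\vartheta)+\sum_mf_m\cos(m\cdot\vartheta),
\]
where $m$ runs over $3k$, $3k'$, $2k\pm k'$ and $k\pm2k'$. The functions $q$ and $f_m$ obey the bounds for $f_j$ in \eqref{ZJ}.

Since $\eta$ is small, $k$ and $k'$ are nearly orthogonal. So $\lambda_m:=\sum_i\alpha_i(t)m_i^2$ lies in $[2N^2,10N^2]$. Let $Z_m$ solve
\[
-Z_m''+(\lambda_m\ell-\bar E)Z_m=0,\qquad Z_m'(0)=1,\quad Z_m'(\pi)=0 .
\]
As $\lambda_m\ell-\bar E\ge N^2/2$, we have $|Z_m(0)|\le C/N$. The ratio $Z_m/Y$ solves an equation with zero order coefficient $(\lambda_m-\bar\lambda)\ell\ge N^2$. The maximum principle, applied to this ratio and to $\partial_t^iZ_m/Y$, gives $\partial_t^iZ_m=O(s^i/N)Y$ for $i\le2$.

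\emph{The solution.}
Put
\[
U=\sum_jU_j\cos(k_j\cdot\vartheta)+\sum_mf_mZ_m\cos(m\cdot\vartheta),\qquad u_0=e^{-\int\gamma}U,\qquad\fw=e^{-\int\gamma}Y .
\]
With $\mathcal K=\partial_y^2+\bar E+\ell\sum_i\alpha_i(t)\partial_{\vartheta_i}^2$, we have
\[
e^{\int\gamma}\cP u_0=\mathcal KU-\tilde\gamma U_t+U_{tt}-\gamma'U,\qquad
\mathcal KU=\tilde\gamma\sum_jc_j'Z_j\cos(k_j\cdot\vartheta).
\]
The second identity follows by differentiating the equation for $Z$ in $E_*$. Thus $\mathcal KU$ cancels the leading part of $\tilde\gamma U_t$. By \eqref{ZJ}, what remains is $O(N^2s^2/\mu)Y$.

At $y=\pi$ we have $U_y=0$, and we take the Robin coefficient to be $0$. At $y=0$ we have $U_y=qU^\partial$ and $U-U^\partial=O(s/\mu)$, so $U_y-qU=O(Ns^2/\mu^2)$. Finally $u_0/\fw=\sum_jc_j\cos(k_j\cdot\vartheta)+o(1)$ is nondegenerate.

Lemma \ref{COR} applies with $\mathfrak e=N^{1+\kappa}s^2=N^{7-2n+5\kappa}$. It gives a solution $u\not\equiv0$, vanishing to infinite order, with
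\[
|\cB u|\le CN^{3-n+3\kappa}|u|,\qquad|\cP u|\le CN^{7-2n+5\kappa}|u| .
\]
By \eqref{TIME}, $N\ge ct^{1/(2n-5)}$. For small $\kappa$, the first inequality gives $\omega_2=O(t^{-b'})$. The second gives $\omega_0=o(t^{-\beta_0})$, because $\frac{2n-7}{2n-5}>\frac{n-3}{2n-3}$ for $n\ge4$.\qed

\end{document}
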